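\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{Theorem}{\sc Theorem}
\newtheorem{Lemma}{\sc Lemma}
\newtheorem{Proposition}{\sc Proposition}
\newtheorem{Corollary}{\sc Corollary}
\newtheorem{Definition}{\sc Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sI}{\mathscr I}
\newcommand{\sO}{\mathscr O}
\newcommand{\lla}{\longleftarrow}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{A SYZYGY THEOREM FOR HILBERT MODULES}
\author{Claude}
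\date{Autonomous unpublished manuscript}

\begin{abstract}
An analogue of Hilbert's syzygy theorem is proved for Hilbert modules over the algebra $\cA(\Omega)$ of a bounded convex domain $\Omega$ in $\C^m$. A Hilbert module of $\C^k$-valued holomorphic functions is called a Koszul module if it has the Koszul homology of a free module. An exact resolution is called analytic if it remains exact as a complex of sheaves. It is shown that a Hilbert module has a finite analytic resolution by Koszul modules if and only if it is of class $C_{\cdot0}$, its Betti numbers are bounded on $\Omega$, and its $p$-th Koszul homology is supported in codimension at least $p$. The modules with a finite analytic resolution by quasi-free modules of finite rank are also characterized. In both cases the length can be taken to be at most $m$ and the maps to be partial isometries. As an application, the conjecture of Douglas and Misra on direct summands of quasi-free modules is shown to fail over every such domain.
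\end{abstract}

\maketitle

\section{Introduction}

Free resolutions are useful in commutative algebra largely because of Hilbert's syzygy theorem: a finitely generated module over the polynomials in $m$ variables is described by at most $m$ finite matrices. In operator theory, the model of Sz.-Nagy and Foias \cite{SF} describes a contraction by a single holomorphic matrix function, possibly of infinite size. Douglas and Paulsen \cite{DP} read this model as a resolution of a Hilbert module. Since then, a syzygy theorem has been one of the aims of the module approach to several commuting operators.

Douglas and Misra \cite{DM} proposed the quasi-free Hilbert modules as the substitute for free modules and constructed resolutions by them. Their resolutions are only topologically exact, and they give no bound for the length or for the ranks. They asked which modules have exact resolutions, whether the maps can be partial isometries, when a resolution terminates, and when the kernels are finitely generated. They also pointed to the difficulty of relating these questions to the theory of Fr\'echet modules and coherent sheaves.

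In this paper we take up these questions for resolutions of finite length and finite ranks over a convex domain. The basic result, Theorem \ref{lift}, is that every finite free resolution of the sheaf attached to a module of class $C_{\cdot0}$ comes from an exact sequence of Hilbert modules, after one trivial summand is added. From it we deduce two characterizations, Theorems \ref{main} and \ref{qf}. The first needs only class $C_{\cdot0}$ and the dimensions of the Koszul homology groups at interior points. The second is phrased in the terms of \cite{DM} and has no Fredholm hypothesis. Neither assumes a grading, or that anything extends analytically across the boundary. In the last section we disprove Conjecture 1 of \cite{DM}.

\subsection{\sc Modules and Resolutions}
Throughout, $\Omega\subset\C^m$ is a bounded convex domain containing $0$, $\sO$ is its structure sheaf, and $\cA=\cA(\Omega)$ is the uniform closure of the polynomials on $\overline\Omega$. A \emph{Hilbert module} is a separable Hilbert space $\cM$ with a bounded unital representation $\varphi\mapsto M_\varphi$ of $\cA$. We write $T_l=M_{z_l}$. Generation is meant topologically. As in \cite{DM}, $\cM$ is of \emph{class $C_{\cdot0}$} if $M_{\varphi_n}^*\to0$ strongly whenever $\varphi_n$ is bounded in $\cA$ and tends to $0$ pointwise on $\Omega$. This property passes to quotients and to direct sums of copies of $\cM$. If $V$ is a Fr\'echet $\cA$-module, a \emph{Hilbert module in $V$} is a submodule of $V$ with a complete Hilbert norm for which the inclusion is continuous.

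For a module $V$ over the polynomials and $w\in\Omega$, let $H_p(w,V)$, $0\le p\le m$, be the homology of the Koszul complex of $z-w$ on $V$. Its dimensions are the \emph{Betti numbers} of $V$. We call $V$ \emph{acyclic at $w$} if they all vanish, and \emph{acyclic} if this holds for every $w\in\Omega$. Note that $V$ is acyclic at $w$ if it has module endomorphisms $s_l$ with $\sum(z_l-w_l)s_l=1$. A module map is a \emph{local equivalence} if it induces isomorphisms on $H_p(w,\cdot)$ for all $p$ and all $w\in\Omega$. An inclusion is a local equivalence exactly when the algebraic quotient is acyclic.

\begin{Definition}
Let $\cR$ be a Hilbert module in $\sO(\Omega)^k$, $k<\infty$. It is \emph{quasi-free} of rank $k$ if it is generated by $k$ functions which are linearly independent at each point. It is a \emph{Koszul module} of rank $k$ if its inclusion in $\sO(\Omega)^k$ is a local equivalence.
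\end{Definition}

The first notion is that of \cite{DM}, by Proposition 1 there. The second says that $H_p(w,\cR)=0$ for $p\ge1$ and that evaluation identifies $H_0(w,\cR)$ with $\C^k$. Thus Koszul modules lie in the Cowen--Douglas class $B_k(\Omega)$ \cite{CD}. The Hardy and Bergman modules of the ball and the polydisk have both properties. In either class, evaluation at $w$ is onto and its kernel is the closure of $\sum(z_l-w_l)\cR$. Hence module maps between such modules are multiplications by holomorphic matrices.

\begin{Definition}
A \emph{finite resolution} of $\cM$ of length $n$ is an exact sequence of bounded module maps
\begin{equation}\label{res}
0\lla\cM\stackrel{X_0}{\lla}\cR_0\stackrel{X_1}{\lla}\cR_1\lla\cdots\stackrel{X_n}{\lla}\cR_n\lla0,
\end{equation}
where the $\cR_i$ are quasi-free or Koszul modules of finite rank. It is \emph{analytic} if the matrices $X_1,\dots,X_n$ form a free resolution of the sheaf $\operatorname{coker}X_1$. It is \emph{strong} if all the $X_i$ are partial isometries.
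\end{Definition}

Every finite resolution becomes strong in equivalent norms. Indeed, for $i=0,1,\dots$ in turn, give $f\in\cR_i$ the squared norm $\|X_if\|^2+\|P_{\ker X_i}f\|^2$.

\subsection{\sc Earlier Finiteness Results}
Dilation theory yields exact resolutions of pure commuting row contractions by Drury--Arveson modules, and Greene \cite{Gr} showed that they compute Koszul homology. Their ranks are usually infinite, and Douglas, Foias and Sarkar \cite{DFS} proved that the inner ones of finite length are trivial. Arveson \cite{Ar} obtained a syzygy theorem with finite ranks, but it concerns graded modules and its sequences are only weakly exact.

Exact finite resolutions are known for special quotient modules. Biswas, Misra and Putinar \cite{BMP} showed that, on a smooth strictly convex domain, the cokernel of a matrix over $\cA$ acting on Bergman spaces has a finite resolution by Bergman modules exactly when the matrix has constant rank on the boundary. Douglas, Jabbari, Tang and Yu \cite{DJTY} resolved monomial ideals by Bergman-like modules. On the side of sheaves, we rely on the theory of Eschmeier and Putinar \cite{EP}.

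\section{The Sheaf of a Hilbert Module}

We use Cartan's theorems freely. For a coherent sheaf $\sF$ on $\Omega$, the space $\sF(\Omega)$ is a nuclear Fr\'echet space, passage to global sections is exact, and $H_p(w,\sF(\Omega))=\Tor^{\sO_w}_p(\sF_w,\C)$. The Betti numbers of $\sF$ are those of $\sF(\Omega)$. A closed submodule of $\sO(\Omega)^k$ is the space of sections of the coherent subsheaf it generates.

\begin{Lemma}\label{free}
If the Betti numbers of a coherent sheaf $\sF$ are bounded on $\Omega$, there is an exact sequence
\begin{equation}\label{sheafres}
0\lla\sF\stackrel{D_0}{\lla}\sO^{k_0}\stackrel{D_1}{\lla}\sO^{k_1}\lla\cdots\stackrel{D_n}{\lla}\sO^{k_n}\lla0
\end{equation}
with $n=m$ and $0\le k_i<\infty$. The epimorphism $D_0$ may be prescribed.
\end{Lemma}

\begin{proof}
A coherent sheaf on $\Omega$ whose stalks need a bounded number of generators is generated by finitely many global sections \cite{Fo}, \cite{Kr}. The kernel of $D_0$ again has bounded Betti numbers, so we may iterate. The kernel of $D_{m-1}$ is locally free. It is free by Grauert's theorem, since $\Omega$ is Stein and contractible.
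\end{proof}

There are two ways of attaching a coherent sheaf to a Hilbert module $\cM$. For the first, suppose that the Betti numbers of $\cM$ are finite. Let $\mathscr K$ be the Koszul complex of $z-T$ on the sheaf of $\cM$-valued holomorphic functions on $\Omega$. Near a given point one can eliminate the blocks of the differentials which are invertible at that point. This writes $\mathscr K$ locally as the direct sum of a split exact complex and a complex $\mathscr L$ of free sheaves of finite rank (cf.\ \cite[Chapter 9]{EP}). In particular, the sets $\{w:H_p(w,\cM)\neq0\}$ are analytic.

\begin{Definition}
A Hilbert module $\cM$ is \emph{coherent} if its Betti numbers are finite and, for each $p\geq1$, the set $\{w\in\Omega:H_p(w,\cM)\ne0\}$ has codimension at least $p$.
\end{Definition}

\begin{Lemma}\label{model}
Let $\cM$ be coherent and $\sF=H_0(\mathscr K)$. Then $\sF$ is coherent, and the map $\iota:\cM\to\sF(\Omega)$ given by constant functions is a continuous local equivalence whose range generates $\sF$.
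\end{Lemma}

\begin{proof}
Coherence and continuity follow from the local splitting. We claim that $\mathscr K$ is exact in positive degrees. Otherwise, let $\mathfrak p$ be a prime of some $\sO_w$ which is minimal in the support of the higher homology of $\mathscr L_w$, and let $h$ be its height. At a generic point of the variety of $\mathfrak p$, the Betti numbers vanish in degrees above $h$. Hence $\mathscr L_{\mathfrak p}$ is homotopy equivalent to a free complex of length at most $h$, over a local ring of depth $h$, whose higher homology has finite length. The acyclicity lemma \cite{PS} says that such a complex has no higher homology, a contradiction.

Thus $\mathscr K_w$ resolves $\sF_w$, while the Koszul complex of $z-T$ on $\C[z]\otimes\cM$ resolves $\cM$. The inclusion of the second complex in the first induces $\iota$. Term by term it induces isomorphisms on $H_\bullet(w,\cdot)$, and therefore so does $\iota$. The last assertion follows from the case of $H_0$ and Nakayama's lemma.
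\end{proof}

The exactness just proved is the single valued extension property of $T$ on $\Omega$. The second construction starts from vectors $f=(f_1,\dots,f_k)$ in $\cM$. For $p\in\C[z]^k$ write $p\cdot f=\sum p_if_i$, and define the module of \emph{relations}
$$
\Rel(f)=\{u\in\sO(\Omega)^k:\ p_n\to u\text{ and }p_n\cdot f\to0\text{ for some }p_n\in\C[z]^k\}.
$$
It is a closed submodule, hence equal to $\sG(\Omega)$ for a coherent $\sG\subset\sO^k$. Put $\sF_f=\sO^k/\sG$.

\begin{Definition}
A generating set $f$ of $\cM$ is \emph{admissible} if $p\cdot f\mapsto p+\Rel(f)$ extends to a continuous map $\iota_f:\cM\to\sF_f(\Omega)$.
\end{Definition}

\begin{Lemma}\label{adm}
{\rm(a)} Up to isomorphism, $(\sF_f,\iota_f)$ does not depend on the admissible set $f$. If $\cM$ is coherent, it is the pair of Lemma \ref{model}.

{\rm(b)} If $\cR\subset\sO(\Omega)^k$ is quasi-free and $\cN$ is a closed submodule, then $\cR/\cN$ has an admissible generating set. Its sheaf is $\sO^k$ modulo the subsheaf generated by $\cN$.
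\end{Lemma}

\begin{proof}
(a) Let $\iota':\cM\to\sF'(\Omega)$ be any continuous module map, with $\sF'$ coherent. The map $\sO^k\to\sF'$ sending the basis vector $e_i$ to $\iota'f_i$ kills $\Rel(f)$. So $\iota'$ factors uniquely through $\iota_f$, which proves independence.

Now let $\cM$ be coherent. Lift $\iota_f$ to a continuous linear map $\sigma:\cM\to\sO(\Omega)^k$ (see (F2) below), and regard $\sigma$ as a holomorphic operator function $\sigma(z):\cM\to\C^k$. The sheaf map $F\mapsto\sigma(z)F(z)$ takes $(z_l-T_l)F$ into $\sG$ for constant $F$, hence for all $F$ by Taylor expansion. So $\iota_f$ also factors through $\iota$. The two factorizations are mutually inverse because the ranges of $\iota$ and $\iota_f$ generate their sheaves.

(b) After a change of frame, $\cR$ is generated by the $e_i$. Let $f_i$ be their classes, and let $\overline\cN$ be the closure of $\cN$ in $\sO(\Omega)^k$. Clearly $\overline\cN\subset\Rel(f)$. Continuity of $\cR/\cN\to\sO(\Omega)^k/\overline\cN$ gives the opposite inclusion and admissibility.
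\end{proof}

We may therefore write $\sF_\cM$ for the sheaf given by either construction.

\section{Modules of Sections}

In this section we show that the sections of any coherent sheaf are exhausted by Hilbert modules with the correct Koszul homology. Two standard facts about Fr\'echet spaces will be used repeatedly.

\medskip\noindent
(F1) Given countably many bounded sets and countably many null sequences, there is one bounded set $B$ with the following property: in every normed subspace containing $B$ as a bounded subset, the given sets are bounded and the given sequences are null. Indeed, a null sequence stays bounded after multiplication by suitable scalars tending to infinity, and countably many bounded sets can be scaled to have bounded union.

\medskip\noindent
(F2) A continuous linear map from a Hilbert space $\cM$ into a nuclear Fr\'echet space $F$ lifts through any continuous surjection of a Fr\'echet space onto $F$. Indeed, such maps form the space $\cM^*\widehat\otimes F$, and the projective tensor product preserves surjections.

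\medskip
Let $0\to\sG\to\sE\stackrel{\pi}{\to}\sF\to0$ be an exact sequence of coherent sheaves, and let $\iota:\cM\to\sF(\Omega)$ be a continuous module map. Put
$$V=\{(x,u)\in\cM\times\sE(\Omega):\iota x=\pi u\},$$
and choose a continuous linear $\sigma:\cM\to\sE(\Omega)$ with $\pi\sigma=\iota$. The sections $c(\varphi)x=\varphi\sigma x-\sigma\varphi x$, for $\|\varphi\|,\|x\|\le1$, form a bounded subset of $\sG(\Omega)$. Let $\cQ$ be a Hilbert module in $\sG(\Omega)$ in which this set is bounded, and let $\varepsilon>0$. Define
\begin{equation}\label{ext}
\cP=\{(x,u)\in V:u-\sigma x\in\cQ\},\qquad \|(x,u)\|^2=\|x\|^2+\varepsilon^2\|u-\sigma x\|_\cQ^2 .
\end{equation}
Under the evident unitary map onto $\cM\oplus\cQ$, the function $\varphi$ acts by $(x,q)\mapsto(\varphi x,\varphi q+\varepsilon c(\varphi)x)$. So $\cP$ is a Hilbert module in $V$, and it is an extension of $\cM$ by $\cQ$. For small $\varepsilon$, its action is as close as we please to that of $\cM\oplus\cQ$. By the five lemma, if $\iota$ and $\cQ\subset\sG(\Omega)$ are local equivalences, then so is the projection $\cP\to\sE(\Omega)$. This projection is injective if $\iota$ is.

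\begin{Proposition}\label{big}
For every coherent sheaf $\sF$ on $\Omega$ there is a countable set $\Sigma\subset\sF(\Omega)$ with the following property. Every bounded subset of $\sF(\Omega)$ is a bounded subset of a Hilbert module $\cQ$ in $\sF(\Omega)$ such that $\Sigma$ spans a dense subspace of $\cQ$ and $\sF(\Omega)/\cQ$ is acyclic.
\end{Proposition}

\begin{proof}
Call $\sF$ \emph{good} if the conclusion holds.

\smallskip
\emph{Step 1: canonical sheaves.} Let $X\subset\Omega$ be an irreducible closed analytic set of dimension $d$. Let $\omega_X$ be its Grauert--Riemenschneider sheaf, the direct image of the canonical sheaf of a desingularization. It is coherent, and torsion free of rank one on $X$. Remove from $X$ the zeros of a function in $\sO(\Omega)$ which vanishes on the singular locus but not on all of $X$. What remains is a Stein manifold $X^\circ$. The space $\omega_X(\Omega)$ consists of the holomorphic $d$-forms on $X^\circ$ which are square integrable over compact subsets of $\Omega$, and these integrals define its topology.

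We use the $L^2$ theorem of H\"ormander and Demailly \cite[VIII.6]{De} in the following form. Suppose that $i\partial\bar\partial\psi$ dominates a K\"ahler metric on $X^\circ$. Then each $\bar\partial$-closed $(d,q)$-form $v$, $q\ge1$, in $L^2(e^{-\psi})$ equals $\bar\partial u$ for some $u$ with $\|u\|\le\|v\|$.

Fix a smooth plurisubharmonic exhaustion $\rho\geq0$ of $\Omega$. For $\chi$ smooth, convex and increasing, put $\psi_\chi=\chi\circ\rho+|z|^2$. Let $W^q_\chi$ be the space of $(d,q)$-forms $v$ on $X^\circ$ with $v,\bar\partial v\in L^2(e^{-\psi_\chi})$ for the Euclidean metric. Let $\cQ_\chi$ be the contractive Hilbert module of holomorphic forms in $W^0_\chi$. Then
\begin{equation}\label{dolb}
0\to\cQ_\chi\to W^0_\chi\to\cdots\to W^d_\chi\to0
\end{equation}
is exact. So is the union of these sequences over all $\chi$, which is a resolution $W^\bullet$ of $\omega_X(\Omega)$.

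Given $w\in\Omega$, choose smooth functions $s_l$ on $\C^m$ with $\sum(z_l-w_l)s_l=1$ outside a small ball about $w$. They act on $W^q/W^q_\chi$, and there the identity holds exactly. Hence these quotients are acyclic, and so is $\omega_X(\Omega)/\cQ_\chi$. (For Bergman spaces this argument is familiar from \cite{EP}.) The constant in the $L^2$ theorem is universal, so Hilbert sums of the sequences \eqref{dolb} are also exact. The same functions $s_l$ then show:
\begin{itemize}
\item[$(*)$] a Hilbert sum of modules $\cQ_\chi$, for varieties which all miss a fixed ball about $w$, is acyclic at $w$.
\end{itemize}

A bounded subset of $\omega_X(\Omega)$ is bounded in $\cQ_\chi$ for some $\chi$ with $\chi''\geq1$. Let $\Sigma$ be a union of countable dense subsets of the spaces belonging to the linear functions $t\mapsto nt$, $n\in\mathbb N$. These spaces lie continuously in $\cQ_\chi$, and the usual cut-off argument shows that their union is dense, as follows.

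Let $f\in\cQ_\chi$. Put $\theta_N=\theta(\rho-N)$, where $\theta$ is smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Take a smooth convex $\chi_N\le\chi$ which equals $\chi$ on $[0,N+1]$ and is eventually affine. For the metric $i\partial\bar\partial\psi_{\chi_N}$ we have $|\bar\partial\rho|\le1$ on $\{\rho\le N+1\}$, while the norm of a $(d,0)$-form does not depend on the metric. So we can solve $\bar\partial u_N=\bar\partial\theta_N\wedge f$ with
$$\|u_N\|_\chi^2\le\|u_N\|^2_{\chi_N}\le C\int_{\rho\ge N}|f|^2e^{-\psi_\chi}\longrightarrow0 .$$
The forms $\theta_Nf-u_N$ belong to spaces with linear weight and tend to $f$. Thus $\omega_X$ is good.

\smallskip
\emph{Step 2: extensions.} Let $0\to\sG\to\sE\stackrel{\pi}{\to}\sF\to0$ be exact, with $\sG$ and $\sF$ good. Let $\Sigma$ consist of the countable set for $\sG$ and lifts of the one for $\sF$. Let $B\subset\sE(\Omega)$ be bounded; by (F1) we may assume that its span contains $\Sigma$. First choose $\cM$ in $\sF(\Omega)$ for the bounded set $\pi B$. Then choose $\cQ$ in $\sG(\Omega)$ for the union of $(1-\sigma\pi)B$ and the set of the $c(\varphi)x$. The module \eqref{ext} has the required properties, so $\sE$ is good.

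\smallskip
\emph{Step 3: the general case.} We use induction on the dimension $d$ of the support of $\sF$. Let $X_1,X_2,\dots$ be the $d$-dimensional components of the support. They form a locally finite family.

At a smooth point $x$ of $X_i$, the ideal of $X_i$ is an associated prime of $\sF_x$, so $\omega_{X_i,x}$ embeds in $\sF_x$. The non-injective homomorphisms form a proper submodule of $\operatorname{Hom}(\omega_{X_i,x},\sF_x)$. By Theorem A, some global homomorphism $\omega_{X_i}\to\sF$ is injective at $x$. It is then injective everywhere, since $\omega_{X_i}$ is torsion free. Passing to the quotient lowers the multiplicity along $X_i$ by one. Repeating this, we get $\sF_i\subset\sF$ which has a finite filtration with quotients $\omega_{X_i}$ and which equals $\sF$ at generic points of $X_i$.

The kernel and cokernel of $\bigoplus\sF_i\to\sF$ are supported in dimension less than $d$. The kernel is therefore zero, by torsion freeness. By Step 2 and the induction hypothesis, it remains to see that $\bigoplus\sF_i$ is good.

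Its space of sections is $\prod\sF_i(\Omega)$, and a bounded set lies in a product $\prod B_i$ of bounded sets. Steps 1 and 2 give a module $\cQ_i$ for $B_i$. Taking $\varepsilon$ small in \eqref{ext}, we arrange that on the unit ball of $\cA$ its action is within $1/i$ of that of a finite orthogonal sum of modules $\cQ_\chi$ on $X_i$. Scale its norm so that $B_i$ has norm at most $2^{-i}$. Let $\cQ$ be the Hilbert sum of the $\cQ_i$, and let $\Sigma$ be the union of the countable sets for the $\sF_i$.

Fix $w\in\Omega$. For large $j$, the product $\prod_{i\ge j}\sF_i(\Omega)$ is acyclic at $w$, since its sheaf vanishes near $w$. For large $j$, so is $\bigoplus_{i\ge j}\cQ_i$. This follows from $(*)$, because exactness of a Koszul complex $\partial$ of Hilbert spaces means that $\partial+\partial^*$ is invertible, and this survives small perturbations. Each of the finitely many remaining quotients $\sF_i(\Omega)/\cQ_i$ is acyclic. Hence $\prod\sF_i(\Omega)/\cQ$ is acyclic at $w$.
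\end{proof}

The next result carries out one step of a resolution.

\begin{Proposition}\label{step}
Let $\iota:\cM\to\sF(\Omega)$ be a continuous module map, and let $\pi:\sO^k\to\sF$ be an epimorphism with kernel $\sG$. In \eqref{ext}, with $\sE=\sO^k$, one can choose $\cQ$ so that the following hold simultaneously.
\begin{enumerate}
\item[\rm(i)] The inclusion $\cQ\subset\sG(\Omega)$ is a local equivalence.
\item[\rm(ii)] If an epimorphism $D:\sO^l\to\sG$ is given, then its columns generate $\cQ$, and their module of relations is $(\ker D)(\Omega)$.
\item[\rm(iii)] If vectors $f_1,\dots,f_k\in\cM$ are given with $\iota f_i=\pi e_i$ and $\Rel(f)=\sG(\Omega)$, then the pairs $(f_i,e_i)$ generate the preimage in $\cP$ of the submodule generated by $f$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Take $\Sigma$ and $\cQ$ from Proposition \ref{big} for $\sG$; this gives (i). By (F1) we may require countably many sections to lie in $\cQ$, and countably many sequences which converge in $\sG(\Omega)$ to converge in $\cQ$.

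For (ii), require the columns to lie in $\cQ$. For each $s\in\Sigma$, choose polynomials with $Dp_n\to s$. For each $v$ in a countable dense subset of $(\ker D)(\Omega)$, choose polynomials $p_n\to v$, so that $Dp_n\to0$. Require all these sequences $Dp_n$ to converge in $\cQ$. Then the columns generate $\cQ$, and their relations form a closed dense subspace of $(\ker D)(\Omega)$.

For (iii), require $e_i-\sigma f_i\in\cQ$. For each $s\in\Sigma$, choose polynomials $p_n\to s$ with $p_n\cdot f\to0$, and require $p_n-\sigma(p_n\cdot f)\to s$ in $\cQ$. Then $(p_n\cdot f,p_n)\to(0,s)$ in $\cP$. So the submodule generated by the $(f_i,e_i)$ contains the kernel $\cQ$ of $\cP\to\cM$, and (iii) follows.
\end{proof}

\section{Extensions of Rank One}

The sheaf need not see all of a module. For example, it is zero when the Taylor spectrum lies in $\partial\Omega$. The module $\cP$ above is then not a space of holomorphic functions. We shall see that one additional scalar coordinate always repairs this.

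The first lemma is a version for Hilbert modules of M\"uller's theorem on removable ideals \cite{Mu}. What matters for us is that the constant $\beta$ depends neither on the functions $g_i$ nor on their number.

For commuting module maps $S_1,\dots,S_d$ on a Hilbert module and $\Phi=(\varphi_0,\dots,\varphi_d)\in\cA^{d+1}$, write
$$S(\Phi)=M_{\varphi_0}+\sum_{i=1}^dS_iM_{\varphi_i},\qquad\|\Phi\|=\max_i\|\varphi_i\|.$$
A point $w$ is an \emph{approximate eigenvalue} if the column operator $(T_l-w_l)_l$ is not bounded below.

\begin{Lemma}\label{remove}
Let $\cP$ be of class $C_{\cdot0}$ and have no approximate eigenvalue in $\Omega$. There is $\beta\ge1$ with the following property. Let $g_1,\dots,g_d$ be entire functions with $|g_i|\le1$ on $\Omega$ and $\max_i|g_i|>1/2$ on $\partial\Omega$. Then there are a module $\cH$ of class $C_{\cdot0}$, a module map $\cP\to\cH$ which is bounded below, and commuting module maps $S_i$ on $\cH$ such that
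$$\sum S_iM_{g_i}=1\qquad\text{and}\qquad\|S(\Phi)\|\le\beta\|\Phi\|.$$
\end{Lemma}

\begin{proof}
Let $\alpha\ge1$ bound the representation of $\cA$ on $\cP$. Put $u_i=M_{g_i}$ and $\zeta u=\sum\zeta_iu_i$ for $\zeta\in\C^d$. Any product of operators $\zeta u$ with $\|\zeta\|_1\le1$ has norm at most $\alpha$. Constants denoted by $C$ may depend on the $g_i$.

By the spectral mapping theorem for the joint approximate point spectrum, the column $(u_i-\lambda_i)_i$ is left invertible on the polydisk $\max|\lambda_i|<1/2$. A pointwise left invertible holomorphic operator function on a domain of holomorphy has a holomorphic left inverse \cite{Al}. So $\sum L_i(\lambda)(u_i-\lambda_i)=1$ there, with $L_i(\lambda)=\sum_\gamma L_{i,\gamma}\lambda^\gamma$. Multiply the coefficient of $\lambda^\gamma$ in this identity on the right by $u^\gamma$, and sum over $|\gamma|<N$. The sum telescopes to
$$\sum_i\sum_{|\gamma|=N-1}L_{i,\gamma}u_iu^\gamma=1.$$
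Cauchy's estimates give $\|x\|\le C3^N\max_{|\gamma|=N}\|u^\gamma x\|$. Polarization costs a factor $N^N/N!\le3^N$, so
\begin{equation}\label{lower}
\|x\|\le C9^N\sup_{\|\eta\|_1\le1}\|(\eta u)^Nx\|.
\end{equation}

Next we need a quantitative Dedekind--Mertens lemma. Norm $\cP$-valued homogeneous polynomials by their supremum on $\|\zeta\|_1\le1$. Let $G$ be homogeneous of degree $n\geq1$, and let $F(\zeta)=(\zeta u)^nG(\zeta)$. Fix $\zeta,\eta$ in the unit ball, put $a=\zeta u$ and $b=\eta u$, and write
$$F(\zeta+t\eta)=(a+tb)^nG(\zeta+t\eta)=\sum_jF_jt^j.$$
Then $\|F_j\|\le4^n\|F\|$, and
$$b^{2n}G(\zeta)=\sum_{i=0}^n\binom{-n}{i}a^ib^{n-i}F_{n+i}.$$
This is a polynomial identity in the commuting variables $a,b$. For scalars with $b\ne0$, it follows by expanding $(a+tb)^{-n}$ at $t=\infty$. The absolute values of the binomial coefficients sum to $\binom{2n}n\le4^n$. With $\kappa=81\cdot16$, inequality \eqref{lower} now gives
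\begin{equation}\label{DM}
\|G\|\le C\kappa^n\|(\zeta u)^nG\|.
\end{equation}

Let $x\in\cP$, let $G$ be any $\cP$-valued polynomial, and put $f=x-(1-\zeta u)G$. Their homogeneous parts satisfy $x=G_0+f_0$ and $(\zeta u)G_{n-1}=G_n+f_n$. By \eqref{lower} and \eqref{DM},
$$\|G_0\|\le C(\|G_1\|+\|f_1\|),\qquad \|G_n\|\le C\kappa^n\Big(\|G_{2n}\|+\sum_{n<i\le2n}\|f_i\|\Big).$$
Apply this for $n=1,2,4,\dots$ until $G_n=0$. For $2^j<i\le2^{j+1}$, the term $\|f_i\|$ acquires a factor at most $C^{j+2}\kappa^{2i}$. Hence, with the absolute constant $R=2\kappa^2$,
\begin{equation}\label{final}
\|x\|\le C\sum_iR^i\|f_i\|.
\end{equation}

Take the Bergman space of $\cP$-valued functions on $\{\|\zeta\|_1<2R\}$, with $\cA$ acting on the values. It is a direct sum of copies of $\cP$, and the polynomials are dense in it. Let $\cH$ be its quotient by the closure of all the $(1-\zeta u)G$, and let $S_i$ be induced by $\zeta_i$. By \eqref{final} and Cauchy's estimates, the constant functions give a map $\cP\to\cH$ which is bounded below. The other assertions hold with $\beta=\alpha(1+2R)$.
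\end{proof}

The second lemma is where class $C_{\cdot0}$ is used. For $Z\subset\Omega$, let $\C^Z$ be the module of all functions on $Z$.

\begin{Lemma}\label{finite}
Let $\cH$ be of class $C_{\cdot0}$, with commuting module maps $S_1,\dots,S_d$, $d\ge0$, such that $\|S(\Phi)\|\le\beta\|\Phi\|$, where $\beta\geq1$. Let $K\subset\Omega$ be compact. If $d>0$, assume that $\sum S_iM_{g_i}=1$ for some $g_i\in\cA$ with $|g_i|\le1/(16\beta)$ on $K$.

Then for $0\ne y\in\cH$ and $\varepsilon>0$ there are a Hilbert module $\cE$ isomorphic to $\C^Z$, with $Z\subset\Omega\setminus K$ finite, commuting module maps $S'_i$ on $\cE$, and a bounded linear map $\tau:\cH\to\cE$ such that
\begin{enumerate}
\item[\rm(i)] $\|\varphi\tau x-\tau\varphi x\|\le\varepsilon\|\varphi\|\|x\|$ and $\|\tau x\|\ge|\langle x,y\rangle|$;
\item[\rm(ii)] $\|S'(\Phi)\|\le4\beta\|\Phi\|$ and, if $d>0$, $\|1-\sum S'_iM_{g_i}\|\le1/4$.
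\end{enumerate}
\end{Lemma}

\begin{proof}
By scaling we may assume $\|y\|=1$. Write $\varphi_r(z)=\varphi(rz)$. Montel's theorem and the definition of class $C_{\cdot0}$ give two facts for each $v\in\cH$. The set $\{S(\Phi)^*v:\|\Phi\|\le1\}$ is relatively compact, and
\begin{equation}\label{dil}
\sup_{\|\varphi\|\le1}\|M^*_{\varphi-\varphi_r}v\|\to0\quad\text{as }r\uparrow1.
\end{equation}
By the first, there are finite rank projections $\Pi_0\le\Pi_1\le\cdots$ tending strongly to $1$, with $\Pi_0y=y$ and $\|\Pi_nS(\Phi)(1-\Pi_{n+1})\|\le4^{-n-2}\|\Phi\|$. Define
$$|x|^2=\sum_{n\ge0}4^{-n}\|\Pi_nx\|^2.$$
For $\|\Phi\|\le1$, the decomposition $x=\Pi_{n+1}x+\sum_{j\ge n}(\Pi_{j+2}-\Pi_{j+1})x$ gives
$$\|\Pi_nS(\Phi)x\|\le\beta\|\Pi_{n+1}x\|+\sum_{j\ge n}4^{-j-2}\|\Pi_{j+2}x\|\le\beta\|\Pi_{n+1}x\|+\tfrac12|x|.$$
Hence $|S(\Phi)x|\le3\beta|x|$. So all our operators act on the completion $\cH'$ for this norm, and the inclusion $J:\cH\to\cH'$ is compact.

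By \eqref{dil} and compactness of $J$, we can choose $r<1$ and $\Pi=\Pi_n$ with
\begin{equation}\label{almost}
|\varphi_rJ\Pi x-J\Pi\varphi x|\le\tfrac\varepsilon4\|\varphi\|\|x\|.
\end{equation}
If $d>0$, we also take $r$ so close to $1$ that $\|1-\sum S_iM_{(g_i)_r}\|<1/4$ on $\cH'$. The joint spectrum of $(rT,S)$, in the Banach algebra it generates on $\cH'$, then lies in the bounded open set
$$U=\Big\{(z,\zeta)\in\Omega\times\C^d:\ 1+\|\zeta\|_1<4\beta,\ \ \big|1-\sum\zeta_ig_i(z)\big|<\tfrac14\Big\}.$$
For $d=0$ this is to be read as $U=\Omega$. For $d>0$, no point of $U$ lies over $K$. The Shilov--Arens--Calder\'on calculus gives a continuous homomorphism $F\mapsto F(rT,S)$ on $\sO(U)$.

Let $v_1,\dots,v_N$ be an orthonormal basis of $\Pi\cH$. On the sum $\mathcal B$ of $N$ copies of the Bergman space of $U$, introduce the equivalent norm
$$\|F\|_\delta^2=\Big|\sum_tF_t(rT,S)Jv_t\Big|^2+\delta^2\|F\|^2_{L^2(U)}.$$
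For every $\delta>0$, the multiplications by $\varphi(z)$ and $\zeta_i$ satisfy the estimates in (ii). Let $\tau_0x\in\mathcal B$ be the constant function $(\langle x,v_t\rangle)_t$. Then $\|\tau_0x\|_\delta\ge|J\Pi x|\ge|\langle x,y\rangle|$. For small $\delta$, \eqref{almost} gives $\|\varphi\tau_0x-\tau_0\varphi x\|_\delta\le\frac\varepsilon2\|\varphi\|\|x\|$.

Finally, for each $t$ choose a sequence $(a_{t,j})_j$ which is dense in the part of $U$ not lying over $K$. Do this so that the $z$-coordinates of all these points are distinct. The closed submodules
$$\mathcal B_\nu=\{F:F_t(a_{t,j})=0\text{ for all }t\text{ and all }j\le \nu\}$$
decrease to $\{0\}$. So for large $\nu$, the quotient norm on $\cE=\mathcal B/\mathcal B_\nu$ is at least $\frac12\|\cdot\|_\delta$ on the finite dimensional space $\tau_0\cH$. Let $\tau x$ be the class of $2\tau_0x$, and let $S_i'$ be induced by $\zeta_i$.
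\end{proof}

\begin{Proposition}\label{one}
Let $\cP\neq0$ be of class $C_{\cdot0}$. There are a Hilbert module $\widehat\cP$ in $\sO(\Omega)$ and a module map of $\widehat\cP$ onto $\cP$ whose kernel $\cL$ is generated by the constant function $1$. If $\cP$ has no approximate eigenvalue in $\Omega$, then $\cL$ can also be taken to be a Koszul module.
\end{Proposition}

\begin{proof}
Let $(y_j)$ be a dense sequence of nonzero vectors in $\cP$. We choose inductively modules $\cE_j\cong\C^{Z_j}$, with uniformly bounded actions, and maps $\tau_j:\cP\to\cE_j$ such that
\begin{equation}\label{tau}
\|\varphi\tau_jx-\tau_j\varphi x\|\le2^{-j}\|\varphi\|\|x\|,\qquad\|\tau_jx\|\ge|\langle x,y_j\rangle|.
\end{equation}
Here $Z_j$ is to avoid $K_j=(1-1/j)\overline\Omega\cup Z_1\cup\dots\cup Z_{j-1}$. Lemma \ref{finite} with $d=0$ provides these.

If $\cP$ has no approximate eigenvalue in $\Omega$, we choose them with more care. For $\xi\in\partial\Omega$, let $\ell_\xi$ be a complex linear form with $\operatorname{Re}\ell_\xi\le1$ on $\Omega$ and $\operatorname{Re}\ell_\xi(\xi)=1$. Take $\beta$ from Lemma \ref{remove}, and take $n$ so large that all the functions $\exp(n(\ell_\xi-1))$ have modulus at most $1/(16\beta)$ on $K_j$. Finitely many of them, $g_1,\dots,g_d$, satisfy the hypotheses of Lemma \ref{remove}. The functional $\langle\cdot,y_j\rangle$ extends to the resulting module $\cH$. Apply Lemma \ref{finite} to $\cH$, and restrict the map obtained to $\cP$.

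With this choice, fix $w\in\Omega$. Then $1-\operatorname{Re}\ell_\xi(w)\geq c(w)>0$ for all $\xi$. By the maximum principle, the difference quotient of $e^{n(t-1)}$ at the point $\ell_\xi(w)$ is bounded by $2/c(w)$ on $\operatorname{Re}t\le1$. The coefficients of the forms $\ell_\xi$ are bounded as well. Therefore
$$g_i-g_i(w)=\sum_l(z_l-w_l)h_{il},\qquad\|h_{il}\|\le C(w),$$
with $C(w)$ independent of $i$ and $j$. If $w\in K_j$, then by Lemma \ref{finite}(ii) the operator
$$\sum_l(z_l-w_l)\sum_iS_i'M_{h_{il}}=\sum_iS'_iM_{g_i}-\sum_ig_i(w)S_i'$$
on $\cE_j$ is within $1/2$ of the identity. Hence there are module maps $s_l$ on $\cE_j$, of norm at most $8\beta C(w)$, with $\sum(z_l-w_l)s_l=1$. It follows that
\begin{itemize}
\item[$(**)$] the Hilbert sum $\bigoplus_{j\ge j_0}\cE_j$ is acyclic at $w$ for large $j_0$.
\end{itemize}

In either case, $Z=\bigcup Z_j$ is a disjoint union and is discrete and closed in $\Omega$. Let $\sI$ be its ideal sheaf. We identify $\prod\cE_j$ with $\C^Z=(\sO/\sI)(\Omega)$, and let $\cE\subset\C^Z$ be the Hilbert sum of the $\cE_j$. Each isomorphism $\cE_j\cong\C^{Z_j}$ may be multiplied by a scalar, so we can make any given bounded subset of $\C^Z$ bounded in $\cE$.

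Take a countable dense subset of $\sI(\Omega)$. Add to it, for each point of $Z$, a function in $\sO(\Omega)$ which restricts to the indicator of that point. Approximate each of these functions by a sequence of polynomials. By (F1) we can arrange that $1\in\cE$ and that the restrictions of all these sequences converge in $\cE$. Then $1$ generates $\cE$ and $\Rel(1)=\sI(\Omega)$.

Put $\tau=(\tau_j)$ and
$$\cP'=\{(x,v)\in\cP\times\C^Z:v-\tau x\in\cE\},\qquad\|(x,v)\|^2=\|x\|^2+\|v-\tau x\|^2_\cE .$$
By the first inequality in \eqref{tau}, this is a Hilbert module, and it is an extension of $\cP$ by $\cE$. By the second, $\tau x\in\cE$ only for $x=0$. So the projection $\cP'\to\C^Z$ is injective.

Apply Proposition \ref{step} to this projection, the epimorphism $\sO\to\sO/\sI$ and the vector $(0,1)$. We obtain a Hilbert module $\widehat\cP$ in $\sO(\Omega)$ which maps onto $\cP'$ with kernel $\cQ\subset\sI(\Omega)$. The kernel $\cL$ of $\widehat\cP\to\cP$ is the preimage of $\cE$, so it is generated by $1$.

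Finally, $\sO(\Omega)/\cL$ is an extension of $\C^Z/\cE$ by the acyclic module $\sI(\Omega)/\cQ$. For any $j_0$, we have $\C^Z/\cE=\prod_{j\ge j_0}\cE_j/\bigoplus_{j\ge j_0}\cE_j$. The product is acyclic at $w$ for large $j_0$. So when $(**)$ holds, $\C^Z/\cE$ is acyclic and $\cL$ is a Koszul module.
\end{proof}

\section{Construction of Finite Resolutions}

We can now lift resolutions of sheaves to resolutions of Hilbert modules. The zero module is trivial in all that follows, and we exclude it.

\begin{Theorem}\label{lift}
Let $\cM$ be of class $C_{\cdot0}$, let $\iota:\cM\to\sF(\Omega)$ be a continuous module map, and let \eqref{sheafres} be a free resolution of $\sF$ with $n\geq1$. Then there is an exact sequence \eqref{res} in which $\cR_0,\cR_1,\cR_2,\dots,\cR_n$ are Hilbert modules in
$$\sO(\Omega)^{k_0+1},\ \sO(\Omega)^{k_1+1},\ \sO(\Omega)^{k_2},\ \dots,\ \sO(\Omega)^{k_n}.$$
The maps $X_1,\dots,X_n$ are those of the direct sum of the complex $(\sO^{k_i},D_i)$ and the complex $\sO\stackrel{1}{\lla}\sO$ in degrees $0,1$. The modules $\cR_1,\dots,\cR_n$ are quasi-free. Moreover:
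\begin{enumerate}
\item[\rm(i)] if $\iota$ is a local equivalence, all the $\cR_i$ are Koszul modules;
\item[\rm(ii)] if $\iota=\iota_f$ for an admissible generating set $f$, and $D_0$ is the quotient map onto $\sF_f$, then $\cR_0$ is quasi-free.
\end{enumerate}
\end{Theorem}

\begin{proof}
Put $\cQ_0=\cM$. Apply Proposition \ref{step} for $i=0,\dots,n$ in turn, to the module $\cQ_i$ with $\pi=D_i$ and $D=D_{i+1}$ (where $D_{n+1}=0$). For $i\ge1$, the map $\iota$ is the inclusion and the given vectors are the columns of $D_i$. They satisfy the hypothesis of part (iii) of that proposition, by part (ii) at the preceding stage. For $i=0$, in case (ii) of the theorem, the given vectors are the $f_j$. We get exact sequences
$$0\lla\cQ_i\lla\cP_i\lla\cQ_{i+1}\lla0,\qquad \cQ_{i+1}\subset(\ker D_i)(\Omega),$$
with $\cQ_{n+1}=0$. They splice to an exact sequence
$$0\lla\cM\lla\cP_0\lla\cdots\lla\cP_n\lla0.$$
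For $i\ge1$, the projection $\cP_i\to\sO(\Omega)^{k_i}$ is an injective local equivalence, and $\cP_i$ is generated by vectors lying over the $e_j$. So $\cP_i$ is both Koszul and quasi-free. The projection $\mathrm{pr}:\cP_0\to\sO(\Omega)^{k_0}$ is a local equivalence in case (i). In case (ii), $\cP_0$ is generated by $k_0$ vectors lying over the $e_j$. However, $\mathrm{pr}$ need not be injective.

The functionals $(x,u)\mapsto\langle x,y\rangle$ and $(x,u)\mapsto u_j(w)$ separate the points of $\cP_0$, so the vectors representing them span a dense subspace. The condition defining class $C_{\cdot0}$ holds on each of these vectors. Thus $\cP_0$ is of class $C_{\cdot0}$. In case (i), $H_m(w,\cP_0)=0$ and $H_{m-1}(w,\cP_0)$ is finite dimensional. So the column $(T_l-w_l)_l$ is injective with closed range, and $\cP_0$ has no approximate eigenvalue in $\Omega$.

Let $q:\widehat\cP_0\to\cP_0$ be given by Proposition \ref{one}, with kernel $\cL$. In case (i) we take $\cL$ to be Koszul. Define
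$$\cR_0=\{(\mathrm{pr}\,qh,\,h):h\in\widehat\cP_0\},\qquad
\cR_1=\{(v,h)\in\cP_1\oplus\widehat\cP_0:qh=(0,D_1v)\},$$
where $\cR_0$ has the norm of $\widehat\cP_0$. For $i\ge2$ put $\cR_i=\cP_i$. Let $X_0$ be $q$ followed by $\cP_0\to\cM$; it is onto. The matrix $D_1\oplus1$ maps $\cR_1$ onto $\ker X_0$, and its kernel is $\cQ_2\times\{0\}$. So the sequence is exact.

For $i=0,1$, the exact sequence $0\to\cL\to\cR_i\to\cP_i\to0$ maps to
$$0\to\sO(\Omega)\to\sO(\Omega)^{k_i+1}\to\sO(\Omega)^{k_i}\to0 .$$
The five lemma gives (i). If $\cP_i$ is generated by $k_i$ vectors lying over the $e_j$, then $\cR_i$ is generated by $(0,1)$ and $k_i$ vectors of the form $(e_j,h_j)$. These are independent at every point. This shows that $\cR_1$ is quasi-free and proves (ii).
\end{proof}

Our principal result follows.

\begin{Theorem}\label{main}
For a Hilbert module $\cM$ over a bounded convex domain $\Omega\subset\C^m$, the following are equivalent.
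\begin{enumerate}
\item[\rm(a)] $\cM$ has a finite analytic resolution by Koszul modules.
\item[\rm(b)] $\cM$ has a strong analytic resolution of length at most $m$ by Koszul modules.
\item[\rm(c)] $\cM$ is of class $C_{\cdot0}$, its Betti numbers are bounded on $\Omega$, and $\{w\in\Omega:H_p(w,\cM)\ne0\}$ has codimension at least $p$ for each $p\geq1$.
\end{enumerate}
If these hold and $\cM$ is a quotient of some quasi-free module of finite rank, then the modules in {\rm(b)} can be chosen to be quasi-free as well.
\end{Theorem}

\begin{proof}
Assume (c). By Lemma \ref{model}, $\sF_\cM$ has bounded Betti numbers. Lemma \ref{free} and Theorem \ref{lift}(i) give an analytic resolution of length at most $m$, and renorming makes it strong. For the last assertion, use Lemma \ref{adm} to write $\iota=\iota_f$, prescribe $D_0$ accordingly, and apply both parts of Theorem \ref{lift}. Clearly (b) implies (a).

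Assume (a). The kernel functions span $\cR_0$, so $\cR_0$ and its quotient $\cM$ are of class $C_{\cdot0}$, as in \cite[Proposition 2]{DM}. The $\cR_i$ have no higher Koszul homology. Hence $H_\bullet(w,\cM)$ is the homology of the complex of matrices $X_i(w)$, and the Betti numbers are bounded. Since the resolution is analytic, these matrices resolve a coherent sheaf. The localization of $\sO_w$ at a prime of height $h$ has global dimension $h$. So at generic points of a variety of codimension $h$, the complex of matrices has no homology in degrees above $h$. This is (c).
\end{proof}

The bound $m$ is attained by the one dimensional module at a point $w\in\Omega$, for which $H_m(w,\cdot)\ne0$. Quasi-free modules need not be Koszul modules, and for them no Fredholm hypothesis is required.

\begin{Theorem}\label{qf}
Let $\cM$ be a Hilbert module over a bounded convex domain $\Omega\subset\C^m$.
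\begin{enumerate}
\item[\rm(a)] $\cM$ is a quotient of a quasi-free module of finite rank if and only if it is of class $C_{\cdot0}$ and has an admissible generating set.
\item[\rm(b)] $\cM$ has a finite analytic resolution by quasi-free modules if and only if, in addition, $\sF_\cM$ has bounded Betti numbers. It then has a strong one of length at most $m$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Class $C_{\cdot0}$ is necessary as before. Lemma \ref{adm}(b) supplies an admissible generating set. It also shows that an analytic resolution gives a finite free resolution of $\sF_\cM$, which bounds the Betti numbers of that sheaf.

Sufficiency in (b) follows from Lemma \ref{free} and Theorem \ref{lift}(ii). For sufficiency in (a), note that the construction of $\cP_0$ and $\cR_0$ in the proof of Theorem \ref{lift} requires only the epimorphism $D_0$.
\end{proof}

\begin{Corollary}\label{cor}
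Let $\cR$ be quasi-free of finite rank and let $\cN$ be a closed submodule. Then $\cR/\cN$ has a strong analytic resolution of length at most $m$ by quasi-free modules of finite rank in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $m=1$;
\item[\rm(ii)] $m=2$ and $\cN$ is finitely generated;
\item[\rm(iii)] the dimension of $\{f(w):f\in\cN\}$ is independent of $w\in\Omega$;
\item[\rm(iv)] the sheaf generated by $\cN$ extends coherently to a neighborhood of $\overline\Omega$.
\end{enumerate}
\end{Corollary}

\begin{proof}
It suffices to bound the Betti numbers of the sheaf $\sG$ generated by $\cN$. In cases (i) and (iii), $\sG$ is locally free. In case (ii), the kernel of an epimorphism $\sO^l\to\sG$ is a second syzygy, hence locally free. In case (iv), use that the Betti numbers of a coherent sheaf are locally bounded.
\end{proof}

Thus for $m=2$, a Hilbert module has a finite quasi-free resolution, analytic or not, exactly when it is the quotient of a quasi-free module of finite rank by a finitely generated submodule. In case (i), $\cN$ may be a submodule of the Bergman module of infinite index. So the kernel of a given cover need not be finitely generated, but it becomes so after a change of cover.

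\section{Uses of Finite Resolutions}

A strong finite resolution describes $\cM$ by finite matrices, as the characteristic function does for a contraction with finite defects. If $K_i$ is the reproducing kernel of $\cR_i$, then $\cM$ is unitarily equivalent to the compression of $\cR_0$ to the subspace with kernel
$$K_0(z,w)-X_1(z)K_1(z,w)X_1(w)^*.$$
In the situation of Theorem \ref{main}, the matrices $X_i(w)$ also give the Koszul homology, and hence the part of the Taylor spectrum which lies in $\Omega$.

The kernels $K_i$ turn the free resolution of $\sF_\cM$ into a finite complex of Hermitian holomorphic bundles of finite rank. This is the setting needed for the curvature formulas envisaged at the end of \cite{DM}. For instance, when $\sF_\cM$ has pure positive codimension, the theorem of L\"ark\"ang and Wulcan \cite{LW} recovers its fundamental cycle from a Chern current of this complex.

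The results are perhaps least expected when the sheaf is zero.

\begin{Corollary}\label{bdry}
Every Hilbert module of class $C_{\cdot0}$ with Taylor spectrum in $\partial\Omega$ is the quotient of a Koszul module of rank one by a Koszul submodule generated by the function $1$.
\end{Corollary}

\begin{proof}
Apply Proposition \ref{one}. Both $\sO(\Omega)/\cL$ and $\widehat\cP/\cL$ are acyclic, and therefore so is $\sO(\Omega)/\widehat\cP$.
\end{proof}

Douglas and Misra conjectured that a direct summand of a quasi-free module of finite rank is quasi-free \cite[Conjecture 1]{DM}. On a convex domain there is no obstruction from vector bundles. Corollary \ref{bdry} produces one at the boundary.

\begin{Theorem}
Over every bounded convex domain, including the disk, there is a quasi-free module of rank three with an orthogonal direct summand which is not quasi-free.
\end{Theorem}

\begin{proof}
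Let $\xi$ be a boundary point nearest to $0$, and put $\ell(z)=\langle z,\xi\rangle/|\xi|^2$. Then $\operatorname{Re}\ell<1$ on $\Omega$, and $t\xi\in\Omega$ for $|t|<1$. Let $s(t)=\exp(-\frac{1+t}{1-t})$. Make $\cK=H^2/sH^2$ a Hilbert module over $\cA$ by letting $\varphi$ act as multiplication by $\varphi(t\xi)$. It is cyclic and of class $C_{\cdot0}$, and its spectrum is $\{\xi\}$. It is annihilated by
$$\theta=(1-\ell)\exp\big(-2/(1-\ell)\big)\in\cA,$$
which has no zeros in $\Omega$. The module $\cK\oplus\cK$ is not cyclic, being a Jordan model of multiplicity two \cite{Be}.

By Corollary \ref{bdry}, $\cK\oplus\cK\cong\cR/\cL$, where $\cR$ is Koszul of rank one and $1$ generates $\cL$. The localizations of $\cR$ are one dimensional and $\cR$ is not cyclic. So $\cR$ is not quasi-free of any rank.

By Proposition \ref{big} and (F1), there is a Hilbert module $\cQ$ in $\sO(\Omega)$ which is generated by $1$ and also by $\theta$. Indeed, it is enough to require that $1\in\cQ$, that polynomials converge in $\cQ$ to each element of $\Sigma$, and that polynomial multiples of $\theta$ converge in $\cQ$ to $1$.

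Let $f_1,f_2\in\cR$ lift a pair of generators of $\cK\oplus\cK$. In $\cR\oplus\cQ\oplus\cQ$, consider the submodule generated by
$$(1,0,0),\qquad(f_1,1,0),\qquad(f_2,0,1).$$
It contains $\cL\oplus0\oplus0$. Since $\theta f_i\in\cL$, it contains $(0,\theta,0)$ and $(0,0,\theta)$, hence $0\oplus\cQ\oplus\cQ$. It then contains each $(f_i,0,0)$, so it is the whole module. The three vectors are independent at every point. Thus $\cR\oplus\cQ\oplus\cQ$ is quasi-free of rank three.
\end{proof}

Several questions remain open. The modules in our resolutions are bounded but need not be contractive, and they are built for the module at hand rather than taken from a standard list. Convexity enters mainly through the dilations and supporting functionals of Section 4, and we have not treated other domains. We do not know whether every finitely generated coherent module has an admissible generating set. Finally, the codimension condition in Theorem \ref{main} is forced by the requirement that the resolution be analytic. We do not know whether class $C_{\cdot0}$ and bounded Betti numbers alone give a finite resolution by Koszul modules when that requirement is dropped.

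\end{document}
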